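\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Ph}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bD}{\mathbf D}
\newcommand{\Drig}{\mathbf D^{\dagger}_{\mathrm{rig}}}
\newcommand{\CR}{\mathcal R}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathscr X}
\newcommand{\CZ}{\mathscr Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\rk}{\mathrm{rk}\,}
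\newcommand{\pr}{\mathrm{pr}}

\newtheorem{mytheorem}[subsubsection]{Theorem}
\newtheorem{myproposition}[subsubsection]{Proposition}
\newtheorem{mylemma}[subsubsection]{Lemma}
\newtheorem*{theoremI}{Theorem I}
\newtheorem*{theoremII}{Theorem II}
\newtheorem*{theoremIII}{Theorem III}

\begin{document}
\title[Non-degeneracy of $p$-adic heights]{Non-degeneracy of $p$-adic heights and local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an $n$-dimensional $p$-adic Galois representation of an imaginary quadratic field in which $p$ splits, with local monodromy groups at $p$ containing $\SL_n$ or $\Sp_n$. For all but finitely many twists of $V$ in the anticyclotomic tower, we prove that the cyclotomic $p$-adic height attached to any $(\Ph,\Gamma)$-submodules of complementary ranks is non-degenerate as soon as localization at a prime above $p$ is injective on the two Selmer groups. This gives the generic non-vanishing of each individual $p$-adic height for a large class of non-ordinary modular forms. The proof rests on the fact that a natural connection on local Iwasawa cohomology is not overconvergent.
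\end{abstract}

\subjclass[2020]{11R23, 11F80, 11S25, 11G40}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection{The non-degeneracy problem}
\subsubsection{}
Fix an odd prime $p$ and a finite extension $E/\Qp$ with ring of integers $\CO$. Let $K$ be a number field, $S$ a finite set of primes containing those above $p$, and $V$ a representation of $G_{K,S}$ over $E$. For each $\fq\mid p$ choose a saturated $(\Ph,\Gamma)$-submodule $\bD_\fq\subset\Drig(V_\fq)$. Extending the theory of Nekov\'a\v r \cite{Ne06} to the Selmer complexes of Pottharst \cite{Po13}, Benois \cite{Ben} attached to these data a cyclotomic height pairing
\[
h_{V,\bD}\,:\,H^1(V,\bD)\times H^1(V^*(1),\bD^\perp)\rightarrow E .
\]
If the $\bD_\fq$ come from splitting submodules, then under mild conditions these groups are the Bloch--Kato Selmer groups and $h_{V,\bD}$ is the height of \cite{Ne92} (see \cite{Ben}, Theorem III).

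The main open question about these pairings, which goes back to Schneider \cite{Sch}, is their non-degeneracy. It is what one needs in order to identify the order of vanishing of an algebraic $p$-adic $L$-function with the dimension of a Selmer group. In the anticyclotomic tower of an ordinary elliptic curve, generic non-degeneracy was conjectured by Mazur and Rubin \cite{MR}.

\subsubsection{}
The earlier results closest to ours are of two kinds. In the presence of complex multiplication, Bertrand \cite{Ber} proved non-vanishing for elliptic curves by transcendence methods. Generic non-vanishing in anticyclotomic towers is due to Rubin \cite{AH} for CM elliptic curves and to Burungale and Disegni \cite{BD} for CM abelian varieties.

Without complex multiplication, one compares the two heights attached to the two Frobenius eigenlines of a two-dimensional crystalline representation. Their difference is a square of a logarithm. Hence at least one of them is non-zero if localization at $p$ is non-zero, and both are if the eigenvalues are conjugate over $E$ (see \cite{Ko}, \cite{BPS}, and \cite{AKS} for the general statement). This argument does not decide whether a given height is non-zero when the eigenvalues lie in $E$. It says nothing in the semistable non-crystalline case studied in \cite{BB}, where there is only one height.

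\subsection{Main results}
\subsubsection{}
From now on $K$ is imaginary quadratic and $p=\fq_1\fq_2$ splits in $K$. We write $V_i$, $\bD_i$ and $\loc_i$ for the local representation, the submodule and the localization map at $\fq_i$. Let $K_\infty/K$ be a $\Zp$-extension which is ramified at $\fq_1$ and $\fq_2$ and is not the cyclotomic one. The main example is the anticyclotomic extension. The letter $\chi$ denotes a character of finite order of $G_\infty=\Gal(K_\infty/K)$, and ``almost all'' means ``all but finitely many''. We equip $V_\chi=V\otimes\chi$ with the twists of the $\bD_i$, again denoted by $\bD$. Dimensions are taken over the coefficient field of $V_\chi$. Put $n=\dim V\geqslant 2$ and consider the condition

\medskip
{\bf M)} For $i=1,2$, the Zariski closure of the image of $G_{K_{\fq_i}}$ in $\GL_n(\overline E)$ contains $\SL_n$ or a conjugate of $\Sp_n$.

\begin{theoremI}
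Assume that $V$ satisfies {\bf M)}, and let $\bD_1$, $\bD_2$ be arbitrary saturated submodules. Then for almost all $\chi$ the following holds.

i) One has
\[
\rk h_{V_\chi,\bD}\geqslant \min\bigl\{\dim\loc_1H^1(V_\chi,\bD),\ \dim\loc_1H^1(V_\chi^*(1),\bD^\perp)\bigr\}.
\]

ii) If $\rk\bD_1+\rk\bD_2=n$ and $\loc_1$ is injective on $H^1(V_\chi,\bD)$ and on $H^1(V_\chi^*(1),\bD^\perp)$, then $h_{V_\chi,\bD}$ is non-degenerate.
\end{theoremI}

There is no restriction on the dimension of $V$ or of the Selmer groups, and $V$ need not be automorphic, self-dual or de Rham.

\subsubsection{}
For self-dual representations, injectivity can be tested at a single character. Let $H^1_\rel(V)\subset H^1(G_{K,S},V)$ be the space of classes unramified outside $p$. Consider the condition

\medskip
{\bf T)} For $i=1,2$ there is a continuous character $\chi_i$ of $G_\infty$ such that $\loc_i$ is injective on $H^1_\rel(V_{\chi_i})$.

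\medskip\noindent
In other words, the Selmer groups over $K_\infty$ which are strict at one prime above $p$ and relaxed at the other are cotorsion. Let $c$ denote a complex conjugation.

\begin{theoremII}
Let $K_\infty/K$ be anticyclotomic. Assume that $V^c\simeq V^*(1)$, that $V$ is potentially semistable above $p$ and satisfies {\bf M)} and {\bf T)}, and that $\bD_1$, $\bD_2$ come from splitting submodules. Then for almost all $\chi$

i) The pairing $h_{V_\chi,\bD}$ on $H^1_f(V_\chi)\times H^1_f(V_\chi^*(1))$ is non-degenerate.

ii) If the local monodromy groups contain $\SL_n$, then $\dim H^1_f(V_\chi)\leqslant 1$.
\end{theoremII}

\subsubsection{}
Let $f$ be a newform of even weight $k$ on $\Gamma_0(N)$, and let $V$ be the self-dual twist of its $p$-adic representation. Assume one of the following conditions.

\medskip
{\bf F1)} $p\nmid N$, and $a_p(f)$ is neither zero nor a $p$-adic unit.

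{\bf F2)} $p$ divides $N$ exactly once, and $k\geqslant 4$.

\begin{theoremIII}
Let $K_\infty/K$ be anticyclotomic, and let $\bD_1,\bD_2$ be attached to any lines of $\bD_{\mathrm{st}}(V)$ stable under Frobenius and monodromy. Then

i) For almost all $\chi$, the pairing $h_{V_\chi,\bD}$ is non-zero as soon as $\loc_1$ and $\loc_2$ are non-zero on $H^1_f(V_\chi)$.

ii) If {\bf T)} holds, then for almost all $\chi$ the space $H^1_f(V_\chi)$ is a line and $h_{V_\chi,\bD}$ is non-degenerate.

iii) The condition {\bf T)} holds if $H^1_f(K,V)$ is a line with non-zero localization at $\fq_1$. In particular, it holds if $k=2$ and $L(f/K,s)$ has a simple zero at $s=1$.
\end{theoremIII}

Part ii) is the non-ordinary analogue of the generic non-degeneracy predicted in \cite{MR}. Under the Heegner hypothesis, {\bf T)} is the torsion statement in the anticyclotomic main conjecture. For non-ordinary $p\nmid N$ it is proved, under further hypotheses, in \cite{KO}.

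\subsection{The organization of this paper}
In Section 1 we introduce coordinates on the local cohomology of highly ramified twists. In these coordinates, global classes become bounded analytic functions of $\chi$. In Section 2 we construct a connection on the local cohomology and deduce from a theorem of Tsuzuki that it is not overconvergent. In Section 3 we take the Zariski closure of the local conditions, together with their first derivatives, over the field of bounded functions. The failure of overconvergence forces this closure to contain many translates of the derivatives. Since the height is an affine function of the derivatives, it cannot degenerate on the whole closure. This gives Theorem I in Section 4. Theorems II and III are deduced in Section 5.

\subsection{Remarks}
1) The condition {\bf M)} excludes ordinary representations, and we prove nothing about the original conjectures of Schneider and of Mazur and Rubin. An ordinary local condition is itself bounded, so the method does not apply to it. We also give no bound for the finite set of exceptional characters.

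2) The description of $\bD^{\psi=0}$ in Section 1 adapts arguments of Colmez \cite{Cz2} and of Kedlaya, Pottharst and Xiao \cite{KPX}. The matrices $U_j$ of Section 2 were suggested by Colmez's action of diffeomorphisms on $(\Ph,\Gamma)$-modules \cite{Cz1}. Section 3 is modelled on proofs of hypertranscendence in the Galois theory of difference equations \cite{HS}. The comparison of the cyclotomic direction with the direction of the tower, used in Section 4, appears in another form in Rubin's appendix to \cite{AH}.

\section{Cohomology of highly ramified twists}

\subsection{$(\Ph,\Gamma)$-modules}
\subsubsection{}
In Sections 1--3 the base field is $\Qp$. We identify $\Gamma=\Gal(\Qp(\mu_{p^\infty})/\Qp)$ with $\Zp^*$, fix a topological generator $\tau$ of $\Gamma$, and put $M_\Gamma=M/(\tau-1)M$.

For a Laurent series $f=\sum a_kX^k$ over $E$ and $s>0$ set
\[
v_s(f)=\inf_k\,(v_p(a_k)+ks).
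\]
For vectors and matrices we take the minimum over the entries. If $J$ is an interval, $\CR^J$ is the ring of series convergent for $v_p(X)\in J$. Put $\CR^r=\CR^{(0,r]}$ and $\CR=\bigcup_r\CR^r$. Let $\CO_\CE$ be the $p$-adic completion of $\CO[[X]][1/X]$, and put
\[
\CO^r=\CO_\CE\cap\CR^r,\qquad \CE^\dagger=\bigcup_r\CO^r[1/p].
\]
Then $\CE^\dagger$ is a field, and $f\in\CR^r$ lies in $\CO^r$ if and only if $\liminf_{s\to0}v_s(f)\geqslant0$.

We use the usual operators $\Ph$, $\psi$ and $\partial=(1+X)\frac{d}{dX}$, with $\Ph(X)=(1+X)^p-1$ and $\partial\Ph=p\Ph\partial$. For $0<s\leqslant r\leqslant1$ one has
\begin{align}
&v_s(f)\geqslant (s/r)\,v_r(f)\qquad\text{if } f\in\CO_\CE,\label{convex}\\
&v_{s/p}(\Ph f)=v_s(f),\qquad v_s(\psi f)\geqslant v_{s/p}(f)-s.\label{phipsi}
\end{align}
The weak topology on $\CO_\CE$ is defined by the subgroups $p^N\CO_\CE+X^N\CO[[X]]$. The $N$th subgroup contains every $f\in\CO_\CE$ such that $v_s(f)\geqslant 2N$ for some $s\leqslant1$.

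\subsubsection{}
For small $r$, a $(\Ph,\Gamma)$-module $\bD$ over $\CR$ has a model $\bD^r$ over $\CR^r$. We write $\bD^s$ and $\bD^J$ for its extensions of scalars. One has $\psi(\bD^{s/p})\subset\bD^s$ for $s\leqslant r$. Therefore, after any finite extension of coefficients, an element $y$ such that $\psi(y)$ is a unit scalar multiple of $y$ lies in $\bD^r$.

\subsection{The map $1-\Ph$}
\subsubsection{}
Let $R=E'[\ep]$, where $E'/E$ is finite and $\ep^2=0$. We consider characters
\[
\delta=\delta_0\cdot(1+a\ep\log)\,:\,\Qp^*\rightarrow R^*,
\]
where $\delta_0$ has finite order, $a\in\Qp$ and $\log p=0$. The module $\bD(\delta)$ is $\bD\otimes_ER$ with $\Ph$ multiplied by $\delta(p)$ and $\g\in\Gamma$ multiplied by $\delta(\g)$. We say that a property holds for \emph{sufficiently ramified} $\delta$ if it holds whenever the conductor of $\delta_0$ exceeds a bound independent of $E'$, $a$ and $\delta_0(p)$.

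\begin{myproposition}\label{inject}
Fix $\bD$ and $s\leqslant r/p$. For sufficiently ramified $\delta$

i) $H^0(\bD(\delta))=H^2(\bD(\delta))=0$, and $H^1(\bD(\delta))=(\bD(\delta)^{\psi=1})_\Gamma$ is a free $R$-module of rank $\rk\bD$, with reduction $H^1(\bD(\delta_0))$ modulo $\ep$.

ii) The map $1-\Ph:H^1(\bD(\delta))\rightarrow(\bD^s(\delta)^{\psi=0})_\Gamma$ is injective.
\end{myproposition}
\begin{proof}
Let $J\subset(0,r]$ be a compact interval. The operator norm of $\g-1$ on $\bD^J$ tends to $0$ as $\g\to1$. Suppose that $\delta_0$ has order $p^m>1$ on $1+p\Zp$, and put $\tau'=\tau^{(p-1)p^{m-1}}$. Then $\delta_0(\tau')$ is a primitive $p$th root of unity, so $\delta(\tau')\tau'-1$ is invertible on $\bD^J\otimes R$ for large $m$. Thus $\tau-1$ is bijective on $\bD^J(\delta)$ and on $\bD^J(\delta_0)$ for sufficiently ramified $\delta$.

i) An element of $H^0(\bD(\delta_0))$ is fixed by $\psi$. It therefore lies in $\bD^r(\delta_0)\subset\bD^J(\delta_0)$, and is zero. By local duality $H^2(\bD(\delta_0))=0$, and the Euler characteristic formula gives $\dim H^1(\bD(\delta_0))=\rk\bD$ (\cite{Li}). The vanishing, the freeness and the statement on reduction follow by d\'evissage. Finally, there is an exact sequence
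\[
0\rightarrow(\bD(\delta)^{\psi=1})_\Gamma\rightarrow H^1(\bD(\delta))\rightarrow(\bD(\delta)/(\psi-1))^\Gamma\rightarrow0,
\]
and $\bD(\delta)/(\psi-1)$ is finite-dimensional with coinvariants $H^2(\bD(\delta))$ (\cite{KPX}; \cite{Ben}, Section 2.7). So the last term vanishes.

ii) Let $y\in\bD(\delta)^{\psi=1}\subset\bD^r(\delta)$, and assume that $(1-\Ph)y=(\tau-1)w$ with $w\in\bD^s(\delta)^{\psi=0}$. We may assume that $\tau-1$ is bijective over $[s/p,ps]$ and over $[s/p,s]$. Put $u=(\tau-1)^{-1}y\in\bD^{[s/p,ps]}(\delta)$. Over $[s/p,s]$ the element $u-\Ph(u)-w$ is killed by $\tau-1$, so
\[
u=\Ph(u)+w .
\]
The right side is defined over $[s/p^2,s]$, and so extends $u$ to $[s/p^2,ps]$. Iterating, we extend $u$ to an element of $\bD^{ps}(\delta)$ satisfying the same equation. Then $\psi(u)=u$, and $(\tau-1)u=y$ by analytic continuation.
\end{proof}

\subsection{Coordinates}\label{coordinates}
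\subsubsection{}
Let $V$ be an $n$-dimensional representation of $G_{\Qp}$ over $E$ with a stable lattice $T$. Fix a saturated submodule $\bD\subset\Drig(V)$ and put $\bD'=\Drig(V)/\bD$. By \cite{CC1}, the \'etale $(\Ph,\Gamma)$-module of $T$ has an overconvergent basis $e$. Write $\Ph(e)=eP$ and $\g(e)=eG_\g$. Choose $r\leqslant1/p$ so small that $P,G_\g\in\GL_n(\CO^r)$ and that the models form an exact sequence
\[
0\rightarrow\bD^r\rightarrow\Drig(V)^r\rightarrow\bD'^{\,r}\rightarrow0 .
\]
We identify $\Drig(V)^r$ with $(\CR^r)^n$ by means of $e$.

Fix $\beta\in\Qp^*$ and write $\beta=p^{m_0}/b$ with $b\in\Zp^*$. For large $j$ put $m=j+m_0$ and $\g_j=\exp(\beta p^j)$. Then $\g_j$ generates $1+p^m\Zp$ and $\g_{j+1}=\g_j^p$. On any $(\Ph,\Gamma)$-module define
\[
\iota_j(y)=(1+X)^b\Ph^m(y),\qquad \CT_j=(1+X)^{b_j}\g_j-1,\qquad b_j=b\,\frac{\g_j-1}{p^m}\in\Zp .
\]
Note that $b_j\to1$ and
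\begin{equation}\label{relations}
\g_j\iota_j=\iota_j(1+\CT_j),\qquad\iota_{j+1}=\iota_j\Ph,\qquad\Ph(1+\CT_{j+1})=(1+\CT_j)^p\Ph .
\end{equation}

\begin{mylemma}\label{theta}
There exist $j_0\geqslant0$ and positive numbers $\nu_j\to\infty$ such that for $j\geqslant j_0$

i) The formula $\Theta_j(f)=\sum_if_i(\CT_j)e_i$ defines a bijection $(\CR^r)^n\rightarrow\Drig(V)^r$, and
\[
v_s(\Theta_j(f)-f)\geqslant v_s(f)+s\nu_j,\qquad0<s\leqslant r.
\]
In particular, $\Theta_j^{\pm1}$ preserve each $v_s$ and $(\CO^r)^n$. The same holds with $r$ replaced by a smaller number.

ii) The matrix $P_j$ obtained by applying $\Theta_j^{-1}$ to the columns of $P$ lies in $\GL_n(\CO^r)$. One has $v_r(P_j^{\pm1}-P^{\pm1})\to\infty$ and
\[
\Ph(\Theta_{j+1}(f))=\Theta_j(P_j\Ph(f)).
\]
\end{mylemma}
\begin{proof}
i) The elements $\g_j(X)/X-1$, $G_{\g_j}-1$ and $(1+X)^{b_j}-(1+X)$ are integral, and their valuations $v_r$ tend to infinity. By (\ref{convex}) there are $\nu_j\to\infty$ with
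\[
v_s(\CT_jy-Xy)\geqslant v_s(Xy)+s\nu_j,\qquad 0<s\leqslant r.
\]
Once $\nu_j>0$, the operator $\CT_j$ is invertible and $v_s(\CT_j^ky-X^ky)\geqslant v_s(X^ky)+s\nu_j$ for all $k\in\Z$. This gives the convergence of $\Theta_j(f)$ and the estimate. The inverse of $\Theta_j$ is $\sum_{k\geqslant0}(1-\Theta_j)^k$.

ii) The assertions on $P_j$ follow from i) after increasing $j_0$. The last formula follows from (\ref{relations}).
\end{proof}

\subsubsection{}
Let $x\in R$ have reduction $\bar x$ with $0<v_p(\bar x)\leqslant r$. By Lemma \ref{theta}, the map
\[
\mathrm{ev}_{j,x}\,:\,\Drig(V)^r\otimes R\rightarrow R^n,\qquad y\mapsto(\Theta_j^{-1}y)(x)
\]
is surjective, and its kernel is the image of $\CT_j-x$. Put
\[
\CN_j(x)=\mathrm{ev}_{j,x}(\bD^r\otimes R)\subset R^n .
\]

\begin{myproposition}\label{coord}
Fix $j\geqslant j_0$ and put $x_j=\delta(\g_j)^{-1}-1$. For sufficiently ramified $\delta$ there is an isomorphism $c_j:H^1(\Drig(V)(\delta))\rightarrow R^n$ such that

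i) $c_j(H^1(\bD(\delta)))=\CN_j(x_j)$, and this is a direct summand of rank $\rk\bD$.

ii) $c_j=P_j(x_j)\,c_{j+1}$.
\end{myproposition}
\begin{proof}
Let $\mathbf M$ be one of $\bD$, $\Drig(V)$, $\bD'$. The $\Gamma$-module
\[
(\mathbf M^{r/p^m})^{\psi=0}=\bigoplus_{a\in(\Z/p^m)^*}(1+X)^a\Ph^m(\mathbf M^r)
\]
is induced from the $(1+p^m\Zp)$-module $\iota_j(\mathbf M^r)$. By (\ref{relations}), the coinvariants of its twist by $\delta$ are
\[
Q(\mathbf M)=(\mathbf M^r\otimes R)/(\CT_j-x_j).
\]
Proposition \ref{inject} gives functorial injections $H^1(\mathbf M(\delta))\rightarrow Q(\mathbf M)$. For $\mathbf M=\Drig(V)$ we compose with $\mathrm{ev}_{j,x_j}$ and obtain $c_j$. It is bijective because both sides are free of rank $n$.

By Proposition \ref{inject} i), the three modules $H^1(\mathbf M(\delta))$ form a short exact sequence of free $R$-modules. Since $H^1(\bD'(\delta))$ injects into $Q(\bD')$, the module $H^1(\bD(\delta))$ is identified with the kernel of $Q(\Drig(V))\rightarrow Q(\bD')$. This kernel is the image of $Q(\bD)$, which proves i).

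For ii), we may compute $c_j$ with $r/p$ in place of $r$. The coinvariants are generated by the elements $\iota_{j+1}(y)=\iota_j(\Ph(y))$, and
\[
\mathrm{ev}_{j,x_j}(\Ph(y))=P_j(x_j)\,\mathrm{ev}_{j+1,x_{j+1}}(y)
\]
by Lemma \ref{theta} ii).
\end{proof}

\subsection{Iwasawa cohomology}\label{iwasawa}
\subsubsection{}
Let $G_\infty\simeq\Zp$ have generator $g$, and let $\kappa:G_{\Qp}\rightarrow G_\infty$ be a ramified homomorphism. We view Galois characters as characters of $\Qp^*$, the cyclotomic character being the identity on $\Zp^*$. In Section \ref{coordinates} we take the unique $\beta$ for which $\kappa(\g_j)=g^{-p^j}$.

Put $\Lambda=\CO[[G_\infty]]$ and $\Lambda_2=\CO[[G_\infty\times\Gamma]]$, with the tautological Galois actions. We embed $\Lambda$ in $\CE^\dagger$ by $g\mapsto1+X$. For a character $\chi$ of finite order of $G_\infty$, set
\[
\zeta=\chi(g),\qquad\delta_\chi=(\chi\circ\kappa)\cdot(1+\ep\log).
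\]
For this character
\begin{equation}\label{xj}
1+x_j=\bigl(\zeta(1-\beta\ep)\bigr)^{p^j}.
\end{equation}
The characters $\chi$ and $1+\ep\log$ define a homomorphism $\Lambda_2\rightarrow R$. It specializes a class $z\in H^1(\Qp,T\otimes\Lambda_2)$ to a class $z_\chi\in H^1(\Drig(V)(\delta_\chi))$.

\begin{myproposition}\label{bounded}
For each $z$ there is a vector $C_z\in\CE^\dagger[\ep]^n$ such that $c_{j_0}(z_\chi)=C_z(\zeta-1)$ for almost all $\chi$.
\end{myproposition}
\begin{proof}
Let $G_k=G_\infty/G_\infty^{p^k}$. The class $z$ gives compatible elements of the cyclotomic Iwasawa cohomology of the modules $T\otimes\CO[G_k]$. By the isomorphism of Fontaine and Cherbonnier--Colmez \cite{CC2}, they correspond to compatible elements
\[
y_k\in(\CO^r)^n\otimes\CO[G_k],\qquad\psi(y_k)=\kappa(p)y_k .
\]
Here and below $\psi$ and $\Gamma$ act without twist. This isomorphism commutes with twists by characters of $\Gamma$, so $z_\chi$ is the class of $\chi(y_k)$ for large $k$.

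Extend $v_s$ to the tensor product by means of the basis $G_k$. In the basis $e$, the operator $\psi$ is $f\mapsto\psi(P^{-1}f)$. By (\ref{phipsi}) and (\ref{convex}),
\[
v_r(y_k)\geqslant v_{r/p}(y_k)-C\geqslant v_r(y_k)/p-C
\]
with $C$ independent of $k$. So $v_r(y_k)$ is bounded below.

Take $j=j_0$, and let $\sigma$ run through representatives of $\Gamma/(1+p^m\Zp)$. Unwinding the definition of $c_j$, we find
\[
c_j(z_\chi)=\sum_\sigma\delta_\chi(\sigma)^{-1}\chi(w_{\sigma,k})(x_j),\qquad
w_{\sigma,k}=\Theta_j^{-1}\psi^m\bigl((1+X)^{-b}\sigma^{-1}y_k\bigr).
\]
The $w_{\sigma,k}$ are integral, compatible, and bounded for $v_r$. Hence they come from a series $\sum a_iX^i$ with $a_i\in\Lambda^n$ and $v_p(a_i)\geqslant\max(0,-C'-ir)$ for some constant $C'$. View the $a_i$ as elements of $\CO[[X]]^n$. Then $\sum a_i\,\Ph^j(X)^i$ converges in $(\CR^s)^n$ for $s<r/p^j$, and its sum lies in $(\CO^s)^n$. By (\ref{xj}), its value at $\zeta-1$ is $\chi(w_{\sigma,k})(x_j)$ modulo $\ep$. The coefficient of $\ep$ is obtained in the same way from $-\beta p^j\partial w_{\sigma,k}$. Finally, $\delta_\chi(\sigma)^{-1}$ is the value at $\zeta-1$ of an element of $\Lambda[\ep]$.
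\end{proof}

\section{A connection on local cohomology}

\subsection{Period matrices}
\subsubsection{}
We keep the notation of Section \ref{coordinates}. Let $\mathbf B$ be the completed maximal unramified extension of $\CO_\CE[1/p]$ in the case $E=\Qp$, and let $\mathbf A$ be its ring of integers. The operators $\Ph$ and $\partial$ extend to $\mathbf A$ and commute with the action of $H=\Gal(\overline\Q_p/\Qp(\mu_{p^\infty}))$. Choose a basis of $T$, let $\rho$ be the resulting matrix representation, and write this basis as $eY_\infty$. Then
\[
Y_\infty\in\GL_n(\mathbf A\otimes_{\Zp}\CO),\qquad Y_\infty=P\Ph(Y_\infty),\qquad\sigma(Y_\infty)=Y_\infty\rho(\sigma)\quad(\sigma\in H).
\]
The matrix $A_\infty=\partial(Y_\infty)Y_\infty^{-1}$ is fixed by $H$, so it has entries in $\CO_\CE$.

\begin{mylemma}\label{periods}
After increasing $j_0$, there are $Y_j\in\GL_n(\mathbf A\otimes\CO)$, $j\geqslant j_0$, such that
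\[
Y_j=P_j\Ph(Y_{j+1}),\qquad\sigma(Y_j)=Y_j\rho(\sigma)\quad(\sigma\in H).
\]
The matrices $A_j=\partial(Y_j)Y_j^{-1}$ have entries in $\CO_\CE$ and converge weakly to $A_\infty$.
\end{mylemma}
\begin{proof}
Put $L_{j,k}=P_j\Ph(P_{j+1})\cdots\Ph^{k-1}(P_{j+k-1})$ and $L_k=P\Ph(P)\cdots\Ph^{k-1}(P)$. Then
\[
L_{j,k+1}L_{k+1}^{-1}-L_{j,k}L_k^{-1}=L_{j,k}\,\Ph^k(P_{j+k}P^{-1}-1)\,L_k^{-1}.
\]
Choose $C\geqslant0$ with $v_r(P_j),v_r(P^{-1})\geqslant-C$ for all $j$. By (\ref{convex}) and (\ref{phipsi}), the valuation $v_{r/p^k}$ of the right side is at least
\[
v_r(P_{j+k}P^{-1}-1)-2C\sum_{i\geqslant1}p^{-i},
\]
which tends to infinity with $j+k$. Hence $U_j=\lim_kL_{j,k}L_k^{-1}$ exists in the weak topology, and $U_j\to1$. In particular $U_j\in\GL_n(\CO_\CE)$ for large $j$. Since $U_jP=P_j\Ph(U_{j+1})$, the matrices $Y_j=U_jY_\infty$ satisfy the two identities. Finally,
\[
A_j=\partial(U_j)U_j^{-1}+U_jA_\infty U_j^{-1}\longrightarrow A_\infty .\qedhere
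\]
\end{proof}

\subsubsection{}
Put $Y=\Ph^{j_0}(Y_{j_0})$ and $A=\partial(Y)Y^{-1}=p^{j_0}\Ph^{j_0}(A_{j_0})$. For $j\geqslant j_0$ we have
\begin{equation}\label{factor}
Y=\Pi_j\,\Ph^j(Y_j),\qquad\Pi_j=\Ph^{j_0}(P_{j_0})\cdots\Ph^{j-1}(P_{j-1})\in\GL_n(\CE^\dagger).
\end{equation}

\subsection{Failure of overconvergence}
\subsubsection{}
Let $I=\Gal(\overline\Q_p/\Qp^{\mathrm{ab}})$. This is the inertia subgroup of $H$, viewed as the Galois group of $\mathbf F_p((X))$. The \'etale $\Ph$-module $(\mathbf B\otimes W)^H$ of a representation $W$ of $H$ carries the connection $\partial\otimes1$. We use the following theorem of Tsuzuki \cite{Ts}: \emph{if this module descends, together with its Frobenius and its connection, to an \'etale $(\Ph,\nabla)$-module over $\CE^\dagger$, then $I$ acts on $W$ through a finite quotient.}

\begin{myproposition}\label{notoc}
If $\rho(I)$ has infinite image in $\mathrm{PGL}_n(E)$, then $A$ is not the sum of a scalar matrix and a matrix with entries in $\CE^\dagger$.
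\end{myproposition}
\begin{proof}
For a matrix $M$ put $M^\circ=nM-\mathrm{tr}(M)$. Assume that $A^\circ$ has entries in $\CE^\dagger$. Applying $\psi^{j_0}$, we see that $v_s(A^\circ_{j_0})>-\infty$ for some $s>0$. Differentiating $Y_j=P_j\Ph(Y_{j+1})$ gives
\[
A^\circ_{j+1}=p^{-1}\psi\Bigl(P_j^{-1}\bigl(A_j-\partial(P_j)P_j^{-1}\bigr)^\circ P_j\Bigr).
\]
By (\ref{phipsi}) and Lemma \ref{theta} ii), there is a constant $C$, independent of $j$ and of $s\leqslant r$, such that
\[
v_{ps}(A^\circ_{j+1})\geqslant\min\{v_s(A_j^\circ),0\}-C .
\]
In particular $v_r(A_j^\circ)>-\infty$ for large $j$. Since $A^\circ_{j+1}$ is integral, (\ref{convex}) now gives
\[
v_r(A^\circ_{j+1})\geqslant\frac1p\bigl(\min\{v_r(A_j^\circ),0\}-C\bigr).
\]
Hence $v_r(A_j^\circ)$ is bounded below as $j\to\infty$. Weak convergence implies convergence of each Laurent coefficient, so $v_r(A_\infty^\circ)>-\infty$. Thus $A_\infty^\circ$ has entries in $\CE^\dagger$.

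In the basis $e$, the connection attached to $\mathrm{End}(V)$ is $\xi\mapsto\partial\xi-[A_\infty,\xi]$, and the Frobenius is $\xi\mapsto P\Ph(\xi)P^{-1}$. Both are defined over $\CE^\dagger$. By Tsuzuki's theorem $I$ acts on $\mathrm{End}(V)$ through a finite quotient, contrary to the hypothesis.
\end{proof}

\section{The Zariski closure of the local conditions}

\subsection{Descent}
\subsubsection{}
Take two triples $(V_i,\bD_i,\beta_i)$, $i=1,2$, as in Section \ref{coordinates}, with the same $r$ and $j_0$, and assume {\bf M)}. In this section $\rho$, $Y$, $A$, $\Pi_j$ and $\CN_j$ denote the corresponding pairs. Put $k=\CE^\dagger$.

Let $\CX$ be the variety whose points over a field $L$ are the pairs of direct summands of $L[\ep]^n$ of ranks $\rk\bD_1$ and $\rk\bD_2$. It is the tangent bundle of a product of two Grassmannians. The algebraic group $\mathscr G$ with $\mathscr G(L)=\GL_n(L[\ep])^2$ acts on $\CX$. Viewing summands as subspaces of $L^{2n}$, we embed $\CX$ in a projective space on which $\mathscr G$ acts linearly.

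For a matrix $M$ put $[M]=M+\ep\,\partial M$. This operation is multiplicative, and $[M](\zeta-1)=M(\zeta(1+\ep)-1)$. For $\zeta\in\mu_{p^\infty}$ of large order put
\[
\mathbf n_j(\zeta)=\CN_j\bigl((\zeta(1+\ep))^{p^j}-1\bigr),\qquad\mathbf n(\zeta)=\mathbf n_{j_0}(\zeta).
\]
Apply Proposition \ref{coord} to characters with $\delta(\g_{j_0})^{-1}=(\zeta(1+\ep))^{p^{j_0}}$. It shows that, for fixed $j$ and almost all $\zeta$, these are points of $\CX(\overline E)$ and
\begin{equation}\label{transition}
\mathbf n(\zeta)=[\Pi_j](\zeta-1)\cdot\mathbf n_j(\zeta).
\end{equation}
Note that $\mathbf n_j(\zeta)$ depends only on $\zeta^{p^j}$.

\subsubsection{}\label{closure}
Let $\Sigma\subset\mu_{p^\infty}$ be an infinite set stable under $\Gal(\overline E/E)$. For a non-principal ultrafilter on $\Sigma$, let $L$ be the ultrapower of $\overline E$. The map $f\mapsto(f(\zeta-1))_\zeta$ embeds $k$ in $L$, and $(\mathbf n(\zeta))_\zeta$ is a point of $\CX(L)$. Define $\CZ\subset\CX_k$ to be the Zariski closure of these points, for all such ultrafilters. It is non-empty and has the following two properties.

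a) A homogeneous polynomial $F$ over $k$ vanishes on $\CZ$ if and only if $F(\zeta-1;\mathbf n(\zeta))=0$ for almost all $\zeta\in\Sigma$.

b) Suppose that a constructible condition on $\CX_k$ holds at $\mathbf n(\zeta)$, after evaluation of its coefficients at $\zeta-1$, for almost all $\zeta\in\Sigma$. Then it holds at all the above points, hence on a dense open subset of $\CZ$.

\subsubsection{}
Let $\breve\Q_p\subset\mathbf B$ and $\breve E$ be the completed maximal unramified extensions of $\Qp$ and $E$. Consider the fields
\[
\Omega=\mathbf B\otimes_{\breve\Q_p}\breve E,\qquad\Omega_j=\Ph^j(\mathbf B)\otimes_{\breve\Q_p}\breve E .
\]
They are stable under $\partial$, and $I$ acts on $\Omega$ fixing $k$ and $\breve E$. An element of $\mathbf F_p((X))^{\mathrm{sep}}$ which is a $p^j$th power for all $j$ lies in $\overline{\mathbf F}_p$. By successive approximation $\bigcap_j\Ph^j(\mathbf B)=\breve\Q_p$, and so $\bigcap_j\Omega_j=\breve E$. We view $Y$ and $\Ph^j(Y_j)$ as matrices over $\Omega$ and $\Omega_j$ respectively.

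Let $\mathbf G_0\subset\GL_n^2$ be the Zariski closure of $\rho(I)$. Since $I$ is the closed commutator subgroup of $G_{\Qp}$, each projection of $\mathbf G_0$ contains $\SL_n$ or a conjugate of $\Sp_n$.

\begin{myproposition}\label{descent}
The subvariety $\CZ'=[Y]^{-1}\CZ_\Omega$ is defined over $\breve E$ and is stable under $\mathbf G_0$.
\end{myproposition}
\begin{proof}
Fix $j\geqslant j_0$. Let $F$ be a homogeneous polynomial over $k$ vanishing on $[\Pi_j]^{-1}\CZ$. Write
\[
F=\sum_{0\leqslant i<p^j}(1+X)^i\Ph^j(F_i),
\]
where $\Ph$ acts on the coefficients. By (\ref{transition}), $F(\zeta-1;\mathbf n_j(\zeta))=0$ for almost all $\zeta\in\Sigma$. Since $\Sigma$ is Galois stable, $\zeta\mu_{p^j}\subset\Sigma$ for almost all $\zeta\in\Sigma$. Thus, for almost all $\zeta\in\Sigma$ and all $\eta\in\mu_{p^j}$,
\[
\sum_i\eta^i\zeta^iF_i(\zeta^{p^j}-1;\mathbf n_j(\zeta))=0 .
\]
So every term is zero, and each $\Ph^j(F_i)$ vanishes on $[\Pi_j]^{-1}\CZ$. This shows that $[\Pi_j]^{-1}\CZ$ is defined over $\Ph^j(k)$.

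By (\ref{factor}), $\CZ'=[\Ph^j(Y_j)]^{-1}[\Pi_j]^{-1}\CZ_\Omega$ is defined over $\Omega_j$. The smallest field of definition of its ideal therefore lies in $\bigcap_j\Omega_j=\breve E$. For $\sigma\in I$ we now have
\[
\CZ'=\sigma(\CZ')=[Y\rho(\sigma)]^{-1}\CZ_\Omega=\rho(\sigma)^{-1}\CZ' .\qedhere
\]
\end{proof}

\subsection{The stabilizer}
\subsubsection{}
Let $\mathbf H\subset\mathscr G_k$ be the stabilizer of $\CZ$, let $\mathbf G\subset\GL_n^2$ be its image modulo $\ep$, and let $\fg=\mathrm{Lie}(\mathbf G)$. Put $\fm=\mathfrak{gl}_n(k)^2$ and
\[
\fa=\{\xi\in\fm\mid1+\ep\xi\in\mathbf H\},\qquad\fb=\fa\cap\fg .
\]
As the characteristic is zero, $\fa$ is a vector subspace. It is stable under conjugation by $\mathbf G$. Both $\fa$ and $\fg$ contain the space $\mathfrak z$ of pairs of scalar matrices.

\begin{mytheorem}\label{local}
i) The group $\mathbf G_\Omega$ contains $Y\mathbf G_0Y^{-1}$.

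ii) Over $\bar k$, the first projection of $\fb$ is $\mathfrak{gl}_n$ or a conjugate of $\mathfrak{gsp}_n$.
\end{mytheorem}
\begin{proof}
Let $\mathbf H'$ be the stabilizer of $\CZ'$. By Proposition \ref{descent}, it is defined over $\breve E$ and contains $\mathbf G_0$. Moreover $\mathbf H_\Omega=[Y]\mathbf H'[Y]^{-1}$, which gives i). It follows that the identity components of $\mathbf G_0$ and $\mathbf G$ act absolutely irreducibly on both standard representations. In particular both groups are reductive.

\emph{Step 1: $A\in\fm+\fa_\Omega$.} The group $\mathscr G$ acts on $\mathfrak{gl}_n^2$ by affine maps,
\[
(1+\ep\xi)u\,:\,\xi'\mapsto\xi+u\xi'u^{-1}\qquad(u\in\GL_n^2).
\]
This induces an affine action of $\mathbf G$ on $\fm/\fa$. Since $\mathbf G$ is reductive, the action has a $k$-rational fixed point. On the other hand, $[Y]=(1+\ep A)Y$ sends $0$ to $A$, so the subgroup $[Y]\mathbf G_0[Y]^{-1}$ fixes $A$. By Schur's lemma and complete reducibility, $Y\mathbf G_0Y^{-1}$ has no non-zero invariant vector in $(\fm/\fa)_\Omega$. Thus the class of $A$ is the only fixed point of this subgroup, and it must be $k$-rational.

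\emph{Step 2: $A\in\fm+\fg_\Omega$.} The space $Y^{-1}\fg_\Omega Y$ is defined over $\breve E$, so it is stable under $\partial$. Hence $\fg_\Omega$ is stable under $\xi\mapsto\partial\xi-[A,\xi]$. Let $(\xi_l)$ be a $k$-basis of $\fg$. The system
\[
[A',\xi_l]\equiv\partial\xi_l\pmod{\fg}
\]
is linear in $A'$ with coefficients in $k$, and has the solution $A$ over $\Omega$. It therefore has a solution $A'\in\fm$, and $A-A'$ normalizes $\fg_\Omega$. Now $\fg=\mathfrak z\oplus[\fg,\fg]$, where $[\fg,\fg]$ is semisimple with centralizer $\mathfrak z$. All derivations of $[\fg,\fg]$ are inner, so $\fg$ is its own normalizer in $\fm$. Hence $A-A'\in\fg_\Omega$.

\emph{Step 3.} The map $\fm/\fb\rightarrow\fm/\fa\oplus\fm/\fg$ is injective, so Steps 1 and 2 give $A\in\fm+\fb_\Omega$. By Proposition \ref{notoc}, $\pr_1(\fb)$ contains a non-scalar matrix. Since $\fb$ is an ideal of $\fg$, its projection is a non-central ideal of $\pr_1(\fg)$ containing the scalars. By i), over an algebraic closure $\pr_1(\fg)$ is $\mathfrak{gl}_n$ or contains a conjugate of $\mathfrak{gsp}_n$. The $\mathfrak{sp}_n$-module $\mathfrak{gl}_n/\mathfrak{gsp}_n$ is irreducible or zero, so $\pr_1(\fg)$ is $\mathfrak{gl}_n$ or a conjugate of $\mathfrak{gsp}_n$. In both cases it is simple modulo scalars, and $\pr_1(\fb)=\pr_1(\fg)$.
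\end{proof}

\section{$p$-adic height pairings}

\subsection{Selmer complexes in coordinates}
\subsubsection{}\label{complex}
We return to the setting of Theorem I. Fix a stable lattice $T\subset V$ and a generator $g$ of $G_\infty$. Section \ref{iwasawa} applies at $\fq_1$ and $\fq_2$ and gives numbers $\beta_1,\beta_2$. The inertia groups above $p$ generate an open subgroup of the Galois group of the $\Zp^2$-extension of $K$. If $\beta_1=\beta_2$, then the character defining $K_\infty$ is the same multiple of the cyclotomic logarithm on both inertia groups, and $K_\infty$ is cyclotomic. Therefore
\begin{equation}\label{beta}
\beta_1\neq\beta_2 .
\end{equation}

Let $C^\bullet_\rel$ be the Selmer complex of $T\otimes\Lambda_2$ with unramified conditions outside $p$ and no condition above $p$. After inverting $p$, this complex and the local complexes $C^\bullet(G_{K_{\fq_i}},T\otimes\Lambda_2)$ are perfect, and they commute with specialization (\cite{Ne06}, \cite{Po13}). For the unramified conditions this holds because the tautological character is unramified outside $p$.

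Let $\chi_0$ be any continuous character of $G_\infty$, extended trivially to $\Gamma$. By {\bf M)}, the local groups $H^0$ and $H^2$ of $V_{\chi_0}$ above $p$ vanish. By Poitou--Tate duality, the specialization of $C^\bullet_\rel$ at $\chi_0$ then has cohomology only in degrees $1$ and $2$, and its first cohomology group is $H^1_\rel(V_{\chi_0})$. Hence there is $\lambda\in\Lambda_2$ with $\chi_0(\lambda)\neq0$ such that over $\Lambda_2[1/p\lambda]$

a) $C^\bullet_\rel$ is represented by a map $d:F^1\rightarrow F^2$ of free modules of finite ranks $a$ and $a'$, placed in degrees $1$ and $2$;

b) each local complex above $p$ is represented by its first cohomology module, which is free;

c) localization at $\fq_i$ is represented by a map from $F^1$ to this module.

The specialization $\chi(\lambda)$ is non-zero for almost all $\chi$. After rescaling a basis of $F^1$, we may assume that $d$ has entries in $\Lambda_2$ and that the basis vectors map to classes coming from $H^1(K_{\fq_i},T\otimes\Lambda_2)$. Proposition \ref{bounded} turns these classes into the columns of $n\times a$ matrices $C_1$, $C_2$ over $k[\ep]$. We also regard $d$ as a matrix over $k[\ep]$, using the character $1+\ep\log$ of $\Gamma$.

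\subsubsection{}
Let $L$ be an extension of $k$, and let $\mathbf n=(\mathcal M_1,\mathcal M_2)\in\CX(L)$. Let $\mathcal M_i^\sharp$ be the image of $\mathcal M_i$ under the automorphism $\ep\mapsto-\beta_i\ep$. Define
\begin{gather*}
\Phi_{\mathbf n}\,:\,L[\ep]^a\rightarrow L[\ep]^{a'}\oplus L[\ep]^n/\mathcal M_1^\sharp\oplus L[\ep]^n/\mathcal M_2^\sharp,\\
\Phi_{\mathbf n}(y)=(dy,\,C_1y,\,C_2y).
\end{gather*}
A bar denotes reduction modulo $\ep$. Put $W=\ker\overline\Phi_{\mathbf n}$ and $W'=(\mathrm{coker}\,\overline\Phi_{\mathbf n})^*$. An element of $W'$ is a triple $u=(u_0,u_1,u_2)$, where $u_i$, for $i=1,2$, is a linear form on $L^n$ vanishing on $\overline{\mathcal M}_i$. Put
\[
W_1=\overline C_1(W),\qquad W_1'=\{u_1\mid u\in W'\},
\]
and define the pairing
\[
h_{\mathbf n}\,:\,W\times W'\rightarrow L,\qquad h_{\mathbf n}(y,u)=u\bigl(\Phi_{\mathbf n}(y)/\ep\bigr).
\]
By the snake lemma,
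\begin{equation}\label{snake}
\dim_L\ker\Phi_{\mathbf n}=2\dim W-\rk h_{\mathbf n}.
\end{equation}
The same definitions make sense over $\overline E$ if the matrices $d$, $C_1$, $C_2$ are evaluated at $\zeta-1$.

\begin{mylemma}\label{dictionary}
For almost all $\chi$, with $\zeta=\chi(g)$ and $\mathbf n=\mathbf n(\zeta)$, one has
\begin{gather*}
\rk h_{\mathbf n}=\rk h_{V_\chi,\bD},\qquad\dim W_1=\dim\loc_1H^1(V_\chi,\bD),\\
\dim W_1'=\dim\loc_1H^1(V_\chi^*(1),\bD^\perp).
\end{gather*}
\end{mylemma}
\begin{proof}
We extend scalars to $\overline E$. Let $\widetilde V_\chi$ and $\widetilde\bD$ be the twists of $V_\chi$ and of its local conditions by the character $1+\ep\log$ of $\Gamma$. By Proposition \ref{inject} i), $H^1(\widetilde V_\chi,\widetilde\bD)$ is the kernel of
\[
H^1_\rel(\widetilde V_\chi)\rightarrow\bigoplus_{i}H^1(K_{\fq_i},\widetilde V_\chi)/H^1(\widetilde\bD_i).
\]
By Proposition \ref{coord} and (\ref{xj}), the map $c_{j_0}$ identifies $H^1(\widetilde\bD_i)$ with $\mathcal M_i^\sharp$. Thus
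\[
H^1(\widetilde V_\chi,\widetilde\bD)=\ker\Phi_{\mathbf n},\qquad H^1(V_\chi,\bD)=W,
\]
and $W_1$ is the image of $\loc_1$.

By definition, $h_{V_\chi,\bD}$ is composed of two maps (\cite{Ben}, Section 3.2). The first is the connecting map $H^1(V_\chi,\bD)\rightarrow H^2(V_\chi,\bD)$ of the extension $\widetilde V_\chi$. The second is the cup product with $H^1(V_\chi^*(1),\bD^\perp)$, which is perfect over a field (\cite{Ben}, Section 3.1). Since $H^0(V_\chi,\bD)=0$, the long exact sequence gives
\[
\dim H^1(\widetilde V_\chi,\widetilde\bD)=2\dim H^1(V_\chi,\bD)-\rk h_{V_\chi,\bD}.
\]
Comparing with (\ref{snake}), we obtain the equality of ranks.

Finally, a pair of forms $(u_1,u_2)$ killing the local conditions extends to an element of $W'$ if and only if it kills the image of $\ker\bar d=H^1_\rel(V_\chi)$. By Poitou--Tate duality, this means that it is the localization of a class in $H^1_\rel(V_\chi^*(1))$. The annihilator of $H^1(\bD_i)$ is $H^1(\bD_i^\perp)$, so these pairs are the localizations of the classes of $H^1(V_\chi^*(1),\bD^\perp)$.
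\end{proof}

\subsection{Proof of Theorem I}

\begin{mylemma}\label{linear}
Let $L$ be a field of characteristic $0$, and let $M\subset L^n$ and $M'\subset(L^n)^*$ be subspaces of dimension at least $t$. Then each of $\mathfrak{gl}_n$ and (for $n$ even) $\mathfrak{sp}_n$ contains an element $\xi$ such that the pairing $(y,u)\mapsto u(\xi y)$ on $M\times M'$ has rank at least $t$.
\end{mylemma}
\begin{proof}
We may assume that both dimensions equal $t$. For $\mathfrak{gl}_n$ every pairing occurs. In the other case, identify $(L^n)^*$ with $L^n$ by the symplectic form. The pairings obtained from $\mathfrak{sp}_n$ are then the restrictions of all symmetric forms on $L^n$. Write $M=M_0\oplus M_1$ and $M'=M_0\oplus M_1'$ with $M_0=M\cap M'$. Choose a symmetric form which is non-degenerate on $M_0$, puts $M_1$ and $M_1'$ in perfect duality, and makes $M_0$ orthogonal to $M_1\oplus M_1'$.
\end{proof}

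\subsubsection{}
Suppose that part i) of Theorem I fails for infinitely many $\chi$. By Lemma \ref{dictionary}, there are integers $w$, $t$ and an infinite set $\Sigma\subset\mu_{p^\infty}$ such that the conditions
\begin{equation}\label{bad}
\dim W=w,\qquad\dim W_1\geqslant t,\qquad\dim W_1'\geqslant t,\qquad\rk h_{\mathbf n}<t
\end{equation}
hold at $\mathbf n(\zeta)$ for $\zeta\in\Sigma$. They are invariant under $\Gal(\overline E/E)$, so we may take $\Sigma$ Galois stable. Let $\CZ$, $\mathbf H$, $\mathbf G$ and $\fb$ be attached to $\Sigma$ as in Section 3. The conditions (\ref{bad}) are constructible. By \ref{closure} they hold on a dense open subset $\CZ^\circ\subset\CZ$. Fix $\mathbf n=(\mathcal M_1,\mathcal M_2)\in\CZ^\circ(\bar k)$.

For $\xi=(\xi_1,\xi_2)\in\fb_{\bar k}$ define pairings on $W\times W'$ by
\[
q_i(y,u)=u_i(\xi_i\overline C_iy),\qquad i=1,2.
\]
By Theorem \ref{local} ii) and Lemma \ref{linear}, we can choose $\xi$ so that $\rk q_1\geqslant t$.

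We first use that $\xi\in\fg_{\bar k}$. The elements of $\mathbf H$ which send $\mathbf n$ into $\CZ^\circ$ form an open neighbourhood of $1$, and the map $\mathbf H\rightarrow\mathbf G$ is open. So for $(g_1,g_2)$ in a neighbourhood of $1$ in the smooth group $\mathbf G$, the linear map
\[
y\mapsto\bigl(\bar dy,\ g_1^{-1}\overline C_1y\bmod\overline{\mathcal M}_1,\ g_2^{-1}\overline C_2y\bmod\overline{\mathcal M}_2\bigr)
\]
has kernel of dimension $w$. The derivative of a family of linear maps of constant rank sends the kernel into the image. Differentiating in the direction $\xi$, we obtain
\begin{equation}\label{sum}
q_1+q_2=0 .
\end{equation}

We now use that $\xi\in\fa_{\bar k}$. The point $\mathbf n_x=(1+x\ep\xi)\mathbf n$ lies in $\CZ$ for all $x\in\bar k$, and in $\CZ^\circ$ for almost all $x$. Replacing $\mathbf n$ by $\mathbf n_x$ replaces $\mathcal M_i^\sharp$ by $(1-\beta_ix\ep\xi_i)\mathcal M_i^\sharp$. This amounts to keeping $\mathcal M_i^\sharp$ and replacing $C_i$ by $(1+\beta_ix\ep\xi_i)C_i$. The spaces $W$ and $W'$ do not change, and by (\ref{sum})
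\[
h_{\mathbf n_x}=h_{\mathbf n}+x(\beta_1q_1+\beta_2q_2)=h_{\mathbf n}+x(\beta_1-\beta_2)q_1 .
\]
By (\ref{beta}), some $t\times t$ minor of $h_{\mathbf n_x}$ is a polynomial of degree $t$ in $x$. Hence $\rk h_{\mathbf n_x}\geqslant t$ for almost all $x$. This contradicts (\ref{bad}) and proves i).

The Euler characteristic formulas and duality give
\[
\dim H^1(V_\chi,\bD)-\dim H^1(V_\chi^*(1),\bD^\perp)=\rk\bD_1+\rk\bD_2-n .
\]
So ii) follows from i), and Theorem I is proved. \qed

\section{Self-dual representations}

\subsection{Proof of Theorem II}
\subsubsection{}\label{selfdual}
In this section $K_\infty$ is anticyclotomic and $V^c\simeq V^*(1)$. Then $(V_\chi)^c\simeq V_\chi^*(1)$. Conjugation by $c$ identifies $H^1_\rel(V_\chi)$ with $H^1_\rel(V_\chi^*(1))$, exchanges the two primes above $p$, and respects the Bloch--Kato conditions.

For $\chi$ of large order, the crystalline modules of $V_\chi$ and $V_\chi^*(1)$ at $\fq_i$ vanish, since only finitely many characters of inertia occur in $\bD_{\mathrm{pst}}(V_i)$. Together with Proposition \ref{inject} i), this gives the conditions {\bf S)} and {\bf N2)} of \cite{Ben}. By Section 6.3 of \emph{op. cit.}, for almost all $\chi$ our local conditions are $H^1_f(K_{\fq_i},V_\chi)$, and the two Selmer groups are $H^1_f(V_\chi)$ and $H^1_f(V_\chi^*(1))$.

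\subsubsection{}
Assume {\bf T)}, and apply \ref{complex} with $\chi_0=\chi_i$. The map of free modules $(d,\loc_i)$ defined on $F^1$ is injective at $\chi_i$. One of its maximal minors is therefore non-zero at $\chi_i$, and hence at almost all $\chi$. So, for almost all $\chi$, both $\loc_1$ and $\loc_2$ are injective on $H^1_\rel(V_\chi)$. By conjugation they are also injective on $H^1_\rel(V_\chi^*(1))$. The two Selmer groups have the same dimension, and part i) follows from Theorem I i).

\subsubsection{}\label{form}
The images of $H^1_\rel(V_\chi)$ and $H^1_\rel(V_\chi^*(1))$ in the local cohomology above $p$ are exact annihilators of each other, and they have the same dimension. Hence $\dim H^1_\rel(V_\chi)=n$, and $\loc_1$, $\loc_2$ are isomorphisms. Define a non-degenerate form on $H^1_\rel(V_\chi)$ by
\[
\omega(y,y')=\mathrm{inv}_{\fq_1}(y\cup cy').
\]
The reciprocity law gives $\omega(y,y')=-\mathrm{inv}_{\fq_2}(y\cup cy')$. As $V$ is absolutely irreducible, the pairing between $V$ and $V^c$ is symmetric up to a sign. Conjugating by $c$, we see that $\omega$ is symmetric or alternating.

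Let $M=\loc_1^{-1}H^1_f(K_{\fq_1},V_\chi)$. By local duality $M^\perp=\loc_2^{-1}H^1_f(K_{\fq_2},V_\chi)$, so
\begin{equation}\label{radical}
H^1_f(V_\chi)=M\cap M^\perp .
\end{equation}

Over the fraction field of $\Lambda$, the kernel of $\bar d$ has dimension $n$. Clearing denominators in a basis, we obtain $n$ classes in $H^1(G_{K,S},T\otimes\Lambda)$ which specialize to a basis of $H^1_\rel(V_\chi)$ for almost all $\chi$. Their Gram matrix for $\omega$ is interpolated by the cup product with coefficients in $\Lambda[1/p]$. Their coordinates at $\fq_1$ are interpolated by vectors over $k$. Thus, in the coordinates $c_{j_0}$ at $\fq_1$, the form $\omega$ is the value at $\zeta-1$ of a non-degenerate symmetric or alternating form on $k^n$.

Suppose that $\dim H^1_f(V_\chi)\geqslant2$ for infinitely many $\chi$, and let $\Sigma$ be the corresponding set of roots of unity. By (\ref{radical}), the image of $\CZ$ in the first Grassmannian consists of subspaces whose radical has dimension at least $2$. If the local monodromy contains $\SL_n$, this image is the whole Grassmannian by Theorem \ref{local} i). But in every dimension there is a subspace whose radical has dimension at most $1$. This contradiction proves ii). \qed

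\subsection{Proof of Theorem III}
\subsubsection{}
We first check {\bf M)}. Normalize the filtered module of $f$ to have weights $0$ and $k-1$. A line stable under Frobenius and monodromy has slope strictly between $0$ and $k-1$. In case {\bf F1)} this holds because $a_p(f)$ is not a unit, and in case {\bf F2)} the slope is $k/2-1$. By weak admissibility, such a line is different from the Hodge line, so it is a splitting submodule. It is not itself admissible, so the local representation $V_p$ is absolutely irreducible.

The identity component of the monodromy group of $V_p$ is therefore reductive. It is not central, because the Hodge--Tate weights are distinct. If it did not contain $\SL_2$, it would be a torus, and we would have $V_p\simeq V_p\otimes\eta$ for a non-trivial quadratic character $\eta$. Since $V_p$ is semistable, $\eta$ would be unramified, and Frobenius would have trace zero. But this trace is $a_p(f)$ in case {\bf F1)} and $(1+p)a_p(f)$ in case {\bf F2)}, and both are non-zero. This proves {\bf M)}. Part i) now follows from Theorem I i) and \ref{selfdual}.

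\subsubsection{}
The pairing on $V$ is alternating and $G_\Q$-equivariant, so the cup product on $H^1$ is symmetric. In the notation of \ref{form},
\[
\omega(y,y')=-\mathrm{inv}_{\fq_2}(y\cup cy')=-\mathrm{inv}_{\fq_1}(cy\cup y')=-\omega(y',y).
\]
The space $M$ is a line in a plane, so $M=M^\perp$. By (\ref{radical}), $H^1_f(V_\chi)$ is a line, and ii) follows from Theorem II.

\subsubsection{}
Assume that $H^1_f(K,V)$ is spanned by a class $y$ with $\loc_1(y)\neq0$. Since $cy=\pm y$, we also have $\loc_2(y)\neq0$. So $\loc_2(y)$ spans the line $H^1_f(K_{\fq_2},V)$, which is its own annihilator. Let $y'\in H^1_\rel(V)$ satisfy $\loc_1(y')=0$. By reciprocity, $\loc_2(y')$ is orthogonal to $\loc_2(y)$. Hence $y'\in H^1_f(K,V)$, and $y'=0$. The same argument applies with the two primes exchanged, so {\bf T)} holds with trivial $\chi_1$ and $\chi_2$.

If $k=2$ and $L(f/K,s)$ has a simple zero at $s=1$, then $H^1_f(K,V)$ is a line by \cite{GZ} and \cite{KL}. It is the Selmer group over $\Q$ of $f$ or of its quadratic twist, whichever has analytic rank one. Burungale, Skinner and Wan \cite{BSW} proved that localization at $p$ is non-zero on the Selmer group of a weight two newform of analytic rank one. This proves iii). \qed

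\end{document}
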